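\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\B}{\overline{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title{Gaussian fluctuations for the random burning\\ of tori and transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burn a finite graph by igniting a uniform unburned vertex at each step, while the fire spreads at unit speed.
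Blanc and Contat proved that on the torus $\mathbb{T}_n^d$, this takes a time asymptotic to $T_d\cdot n^{d/(d+1)}$, where $T_d$ is the explosion time of a generalised Blasius equation.
We prove a central limit theorem for this time in every dimension, and identify the variance: for $d=1$, it is asymptotic to $\frac{\pi}{5}(2\ln2-1)\sqrt n$.
We also obtain Gaussian tail bounds, and a functional central limit theorem for the burned volume.
The central limit theorem for the burning time extends to all vertex-transitive graphs whose diameter is at least a fixed power of their size.
Finally, we show that $T_d\sim d/(2\mathrm{e})$, so that random burning is asymptotically optimal in high dimension.
\end{abstract}

\section*{Introduction and main results}

Let $G$ be a finite connected graph, and let $\B(z,r)$ denote its closed balls.
If the vertex $z_i$ is ignited at step $i$ and fire travels along one edge per step, then the burned set at step $k$ is $\bigcup_{i\leq k}\B(z_i,k-i)$.
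The least $k$ for which this set can be all of $G$ is the \emph{burning number} $b(G)$, which goes back to Alon \cite{alon} and to Bonato, Janssen and Roshanbin \cite{bjr}.
We study one of the random versions proposed by Mitsche, Pra\l{}at and Roshanbin \cite{mpr}, called \emph{rejection sampling} in \cite{bc}: given the past, the source $Y_k$ is uniform among the vertices that are unburned at step $k-1$, as long as there are any.
We write $u_k$ for the proportion of unburned vertices at step $k$, and
\[\tau=\min\{k:u_k=0\}\]
for the random burning number.

The limiting objects are as follows.
Call \emph{$D$-kernel} a continuous non-decreasing function $w:\R\to\R_+$ which vanishes exactly on $]-\infty,0]$ and satisfies $w(2r)\leq Dw(r)$ for all $r$.
Let $f:{[0,T[}\to\R$ be the maximal continuous solution of
\begin{equation}\label{eq:volterra}
f(t)=\exp\left(\int_0^tw(t-s)f(s)\dd s\right).
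\end{equation}
We will see in Section \ref{sec:det} that $T<\infty$, and that there is a unique bounded function $q$ on $[0,T[$ with
\begin{equation}\label{eq:adjoint}
q(s)=f(s)\int_s^Tw(t-s)q(t)\dd t\quad\text{and}\quad q(0)=1.
\end{equation}

\paragraph{The discrete Euclidean torus.}
Let $G=\mathbb{T}_n^d=\mathbb{Z}^d/n\mathbb{Z}^d$ and $N=n^{d/(d+1)}$.
We write $f_d,T_d,q_d$ for the objects attached to the kernel $w_d(r)=2^dr_+^d/d!$.
By \cite[Claim 4]{bc}, we have $f_d=y^{(d)}$, where $y$ solves the generalised Blasius equation $y^{(d+1)}=2^dyy^{(d)}$ with $y(0)=\ldots=y^{(d-1)}(0)=0$ and $y^{(d)}(0)=1$.
For $d=1$, the order of magnitude of $\tau$ was found in \cite{mpr}.
The best previous result that we know of is the law of large numbers of Blanc and Contat \cite[Theorem 2]{bc}: in probability, $\tau/N\to T_d$, and $u_{\lfloor tN\rfloor}\to1/f_d(t)$ uniformly in $t\in[0,T_d[$.
We determine the fluctuations in both statements.

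Given $t,t'\in[0,T_d[$, let $\mathcal{I}_s(z)$ be the Lebesgue measure of the intersection of the $1$-norm balls of $\R^d$ with centres $0,z$ and radii $t-s,t'-s$. Set
\begin{equation}\label{eq:cov}
\mathcal{K}(t,t')=\int_{\R^d}\left(\mathrm{e}^{\int_0^{t\wedge t'}\mathcal{I}_s(z)f_d(s)\dd s}-1\right)\mathrm{d}z-\int_0^{t\wedge t'}w_d(t-s)w_d(t'-s)f_d(s)^2\dd s.
\end{equation}

\begin{thm}\label{thm:torus}
For every $d\geq1$, as $n\to\infty$, we have
\[\frac{\tau-T_dN}{\sqrt N}\longrightarrow\mathcal{N}\left(0,\sigma_d^2\right),\quad\text{where}\quad\sigma_d^2=\int_0^{T_d}\!\!\int_0^{T_d}q_d(t)q_d(t')\mathcal{K}(t,t')\dd t\dd t'\in{]0,\infty[},\]
in distribution and with all moments.
For $d=1$, we have $T_1=\pi/2$ and $\sigma_1^2=\frac{\pi}{5}(2\ln2-1)$.

Moreover, let $\mathcal{M}$ be a continuous centred Gaussian process with covariance $\mathcal{K}$, and let $\mathcal{H}$ solve $\mathcal{H}(t)=\mathcal{M}(t)+\int_0^tw_d(t-s)f_d(s)\mathcal{H}(s)\dd s$. Then
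\[\left(\frac{\tau-T_dN}{\sqrt N},\ \left(\sqrt N\left(1-f_d(t)u_{\lfloor tN\rfloor}\right)\right)_{t\in[0,T_d[}\right)\longrightarrow\left(-\int_0^{T_d}q_d(t)\mathcal{M}(t)\dd t,\ \mathcal{H}\right)\]
in distribution, for the topology of uniform convergence on compact subsets of $[0,T_d[$.
\end{thm}

This contrasts with Johnson--Mehl models with a prescribed intensity of sources, whose completion times obey extreme value laws \cite{chiu}.

\paragraph{Vertex-transitive graphs.}
The Gaussian behaviour of $\tau$ does not depend on the Euclidean structure.
For a vertex-transitive graph $G$, let $\mu$ be the uniform distribution on the vertices, and let $v(r)=\mu(\B(z,r))$ for $r\in\R$.

\begin{thm}\label{thm:general}
For each $D$, there exist $c,C,\kappa>0$ such that the following holds.
Let $G$ be a finite connected vertex-transitive graph, and let $w$ be a $D$-kernel with explosion time $T\geq C$. Assume that for some integer $1\leq\rho\leq T^{1/6}$,
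\begin{equation}\label{eq:H}
w(r-\rho)\leq v(r)\leq w(r+\rho)\quad\text{for all $r\leq2T$.}
\end{equation}
\begin{enumerate}
\item[(i)] For all $a\geq0$, we have $\P(|\tau-T|\geq a)\leq C\exp\left(-c\min(a^2/T,a)\right)$.
\item[(ii)] We have $cT\leq\Var\tau\leq CT$ and $|\E\tau-T|\leq CT^{1/2-\kappa}$. With $\Phi$ the standard normal distribution function,
\[\sup_{a\in\R}\left|\P\left(\tau-T\leq a\sqrt{\Var\tau}\right)-\Phi(a)\right|\leq CT^{-\kappa}.\]
\item[(iii)] With $1/f=0$ on $[T,\infty[$, we have $\P\left(\sup_k|u_k-1/f(k)|>C\lambda/\sqrt T\right)\leq CT^3\mathrm{e}^{-\lambda^2}$ for $\lambda\geq1$.
\end{enumerate}
\end{thm}

This applies to $\mathbb{T}_n^d$, with $T=T_dN$.
Combined with the structure theory of Tessera and Tointon \cite{tt}, it gives a statement in which no kernel appears.

\begin{cor}\label{cor:diam}
Fix $\delta>0$.
Along any sequence of finite connected vertex-transitive graphs with $\diam G\to\infty$ and $\diam G\geq(\#G/\deg G)^\delta$, we have $\Var\tau\asymp\E\tau$, and $(\tau-\E\tau)/\sqrt{\Var\tau}$ converges in distribution to $\mathcal{N}(0,1)$.
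\end{cor}

Some restriction on the growth is necessary.
A large enough strong power of the cycle of length $2m+1$ has diameter $m$ and satisfies $mv(m-1)<1$, so that $\tau=m+1$ deterministically.
We do not determine the weakest sufficient restriction, nor the best exponent $\kappa$.

\paragraph{High dimension.}
Let $\alpha_d=((d+1)!/2^d)^{1/(d+1)}\sim d/(2\mathrm{e})$.
By \cite[Proposition 1]{bc}, the ratio $b(\mathbb{T}_n^d)/N$ lies asymptotically between $\alpha_d$ and a constant equivalent to $2\alpha_d$.
The estimates quoted in \cite{bc} only place $T_d$ between $\alpha_d$ and $(4+o(1))\alpha_d$, which leaves open how random burning compares with these bounds.

\begin{prop}\label{prop:high}
As $d\to\infty$, we have $(T_d/\alpha_d)^{d+1}\sim d\ln d$.
In particular, $T_d\sim\alpha_d\sim d/(2\mathrm{e})$.
\end{prop}

Thus, random burning is optimal up to a factor $1+O(\ln d/d)$.
The quantity $d\ln d$ is also the leading term in the bound of Rogers \cite{rogers} on covering densities of convex bodies.

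\paragraph{Heuristic and strategy.}
The function $-\ln u$ solves a noisy version of the equation for $\ln f$.
As $t\to T$, the dominant effect of a small perturbation is a translation in time, whose size is the integral of the perturbation against $q$.
This suggests that $T-\tau$ is close to a martingale $\Xi$ with bounded increments.
To prove it, we delay the process by $\Xi$, and show that it then follows $f$ until $o(\sqrt T)$ steps before the explosion.

Self-similar asymptotics for $f_d$ are established in \cite{blasius} only for $d\leq10$, and simulations there suggest oscillations for $d=11$.
We avoid this issue by using only the positivity of the linearised equation, through a contraction argument in the tradition of Doeblin and Birkhoff \cite{birkhoff}.
The martingale bootstrap is in the spirit of the differential equation method \cite{wormald}.
The inclusion \eqref{eq:cone} and the dyadic scheme in Lemma \ref{lem:end} come from \cite{bc}, and Lemma \ref{lem:blowup} extends to general kernels the blow-up rate found in \cite{blasius}.

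\[***\]
\emph{Unless stated otherwise, the positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $D$. They may change from line to line.}
\[***\]

\section{Deterministic estimates}\label{sec:det}

Fix a $D$-kernel $w$.
Set $g=\ln f$ and $\psi(r)=rw(r)$, and
\[F(t,m)=\exp\left(\int_0^tw(m-s)f(s)\dd s\right)\quad\text{for $0\leq t<T$ and $t\leq m\leq T$.}\]
Thus $F(t,t)=f(t)$. We put $F(t,m)=1$ for $t<0$.
The function $f$ is non-decreasing, and it tends to infinity at $T$ if $T<\infty$.

\subsection{Blow-up rate}

\begin{lem}\label{lem:blowup}
We have $T<\infty$, and the following holds for $0\leq t<T$ and $t\leq m\leq T$.
\begin{enumerate}
\item[(a)] $F(t,m)\asymp f(t)\asymp1/\psi(T-t)$. In particular, $w(T)\asymp1/T$ and $w(m-t)f(t)\leq C/(T-t)$.
\item[(b)] For $0\leq a\leq T-t$, we have $\int_0^t(w(m-s+a)-w(m-s-a))f(s)\dd s\leq Ca/(T-t)$.
\item[(c)] The function $g$ is $C^1$, and $\Gamma_t(m):=w(m)+\int_0^tw(m-s)f(s)g'(s)\dd s$ satisfies
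\[g'(t)=\Gamma_t(t)\leq\Gamma_t(m)\leq\frac{C}{T-t}.\]
Moreover, $g'(t)\geq c/(T-t)$ if $t\geq T/2$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t+2r<T$, then $g(t+2r)\geq g(t)+\psi(r)f(t)$.
Since $\psi(r/2)\geq\psi(r)/(2D)$, the inequality $\psi(r)f(t)\geq\ln(2D)$ passes from $(t,r)$ to $(t+2r,r/2)$, and $f$ is at least doubled in the process.
Iterating, we get
\begin{equation}\label{eq:criterion}
\psi(r)f(t)\geq\ln(2D)\quad\Longrightarrow\quad T\leq t+4r.
\end{equation}
Hence $T<\infty$. Writing $\delta=T-t$ and taking $r=\delta/5$, we also get $f(t)\leq C/\psi(\delta)$.

For (b), split the integral into the blocks $T-s\in[r,2r]$, where $r=2^j\delta$ and $j\geq0$.
On such a block, $f\leq C/\psi(r)$, and the difference of kernels has integral at most $2aw(3r)$.
The block thus contributes at most $Ca/r$, and (b) follows by summation.

By (b) with $a=\delta$, we have $g(t)\leq\ln F(t,m)\leq g(t)+C_1$.
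Choose $t'\in{]t,T[}$ with $g(t')=g(t)+C_1+1$.
Since $g(t')\leq\ln F(t,t')+\psi(\delta)f(t')$, we get $\psi(\delta)f(t)\mathrm{e}^{C_1+1}\geq1$. This proves (a).

By Fubini's theorem, $g$ has the continuous derivative $g'(t)=\int_0^tf(t-r)\dd w(r)$.
For $t\geq T/2$, this is at least $f(t-\delta)w(\delta)\geq c/\delta$.
Letting $a\to0$ in (b) gives $g'(t)\leq C/\delta$, and then (a) gives $\Gamma_t(m)\leq w(T)+C\int_0^t(T-s)^{-2}\dd s\leq C/\delta$.
Finally, differentiating $g(t)=\int_0^tw(r)f(t-r)\dd r$ gives $g'(t)=\Gamma_t(t)$.
\end{proof}

The same differentiation shows that for $t>0$,
\begin{equation}\label{eq:diag}
\frac{\mathrm{d}}{\mathrm{d}a}\ln F(t+a,m+a)\Big|_{a=0}=\Gamma_t(m)\leq\frac{C}{T-t}.
\end{equation}

\subsection{The linearised equation}

For $0\leq s\leq t<T$, let $R(t,s)\geq0$ be the resolvent, given by its Neumann series. It satisfies
\begin{equation}\label{eq:resolvent}
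R(t,s)-w(t-s)=\int_s^tw(t-r)f(r)R(r,s)\dd r=\int_s^tR(t,r)f(r)w(r-s)\dd r.
\end{equation}
For locally bounded measurable $\varphi$, the locally bounded solution of $h(t)=\varphi(t)+\int_0^tw(t-s)f(s)h(s)\dd s$ is
\[h(t)=\varphi(t)+\int_0^tR(t,s)f(s)\varphi(s)\dd s.\]
By Lemma \ref{lem:blowup}(c), we have $R(t,0)=g'(t)$.

\begin{lem}\label{lem:linear}
Equation \eqref{eq:adjoint} has a unique bounded solution $q$. It is locally Lipschitz, with $0\leq q\leq C$ and $|q'(s)|\leq C/(T-s)$ almost everywhere.
Moreover, there exists $\gamma=\gamma(D)\in{]0,1/4]}$ such that
\begin{equation}\label{eq:gap}
|R(t,s)f(s)-g'(t)q(s)|\leq C(T-t)^{\gamma-1}(T-s)^{-\gamma}\quad\text{for $0\leq s\leq t<T$.}
\end{equation}
\end{lem}

\begin{proof}
For $s\leq t\leq m\leq T$ with $t<T$, set $P_t^s(m)=w(m-s)+\int_s^tw(m-r)f(r)R(r,s)\dd r$.
Then $P^s_t(t)=R(t,s)$ and $P^0=\Gamma$. Both $P^s$ and $\Gamma$ obey the linear evolution
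\begin{equation}\label{eq:evolution}
P_{t'}(m)=P_t(m)+\int_t^{t'}w(m-r)f(r)P_r(r)\dd r\qquad(t\leq t'\leq m).
\end{equation}
If a solution satisfies $P_t\geq0$ on $[t,T]$, then the Neumann series gives $P_r(r)\geq P_t(r)$ for $r\geq t$, and hence $P_{t'}\geq0$ for $t'\geq t$.

Fix $s$. Let $t_0=\max(s,T/2)$ and $t_j=T-2^{-j}(T-t_0)$, and let $a_j^-$ and $a_j^+$ be the infimum and supremum of $P^s_{t_j}/\Gamma_{t_j}$ on $[t_j,T]$.
By positivity, $a_j^-\leq P^s_t/\Gamma_t\leq a_j^+$ for all $t\geq t_j$.
We have $P^s_{t_0}\leq Cw(T-s)$: this is clear if $t_0=s$, and follows from Gr\"onwall's lemma on $[s,T/2]$ otherwise.
Hence $0\leq a_0^-\leq a_0^+\leq C\psi(T-s)\leq C/f(s)$.

Let $\delta=T-t_j$, so that $\Gamma_{t_j}\asymp\Gamma_{t_{j+1}}\asymp1/\delta$.
The solutions $P^s-a_j^-\Gamma$ and $a_j^+\Gamma-P^s$ are non-negative at time $t_j$, and their sum is $(a_j^+-a_j^-)\Gamma$.
One of them, say $P$, therefore satisfies $\int_{t_j}^{t_j+\delta/4}P_{t_j}(r)\dd r\geq c(a_j^+-a_j^-)$.
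By \eqref{eq:evolution}, for all $m\in[t_{j+1},T]$,
\[P_{t_{j+1}}(m)\geq w(\delta/4)f(t_j)\cdot c(a_j^+-a_j^-)\geq c(a_j^+-a_j^-)\Gamma_{t_{j+1}}(m).\]
Thus $a_{j+1}^+-a_{j+1}^-\leq(1-c)(a_j^+-a_j^-)$.
Consequently, there exist $p(s)\in[0,C/f(s)]$ and $\gamma=\gamma(D)\in{]0,1/4]}$ such that
\begin{equation}\label{eq:ratio}
\left|\frac{P^s_t(m)}{\Gamma_t(m)}-p(s)\right|\leq\frac{C}{f(s)}\left(\frac{T-t}{T-s}\right)^\gamma\quad\text{for $t\geq t_0$.}
\end{equation}
Set $q=fp$, and note that $q(0)=1$.
Taking $m=t$ gives \eqref{eq:gap} for $t\geq T/2$. For $t<T/2$, both terms on the left of \eqref{eq:gap} are $O(1/T)$.

Divide the second identity in \eqref{eq:resolvent} by $g'(t)$ and let $t\to T$. By dominated convergence,
\begin{equation}\label{eq:p}
p(s)=\int_0^Tw(t-s)q(t)\dd t,
\end{equation}
which is \eqref{eq:adjoint}.
We use \eqref{eq:p} to define $p(s)$ for $s<0$ as well.
For $s<s'$, it gives
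\begin{equation}\label{eq:plip}
0\leq p(s)-p(s')\leq C(s'-s)w(T-s),
\end{equation}
and the bound on $q'$ follows from Lemma \ref{lem:blowup}.

Finally, let $\tilde q$ be any bounded solution of \eqref{eq:adjoint}.
By \eqref{eq:evolution}, the function $t\mapsto\int_t^T\tilde q(m)P^s_t(m)\dd m$ has zero derivative, so it is constantly equal to $\tilde q(s)/f(s)$.
In particular, $\int_t^T\tilde q\,\Gamma_t=1$.
Letting $t\to T$, and using \eqref{eq:ratio} and $\int_t^T|\tilde q|\Gamma_t\leq C$, we obtain $\tilde q(s)/f(s)=p(s)$.
\end{proof}

\subsection{The explosion time in high dimension}

\begin{proof}[Proof of Proposition \ref{prop:high}]
Let $a=d+1$.
Dividing time by $\alpha_d$ turns $w_d$ into the $2^d$-kernel $w(r)=ar_+^{a-1}$, whose explosion time is $T=T_d/\alpha_d$.

\emph{Upper bound.}
We have $g(t)\geq t^a$.
Take $r=1/(a\ln a)$ and $t^a=a\ln(1/r)$.
If $t<T$, then $\psi(r)f(t)\geq a\geq\ln(2\cdot2^d)$.
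By \eqref{eq:criterion}, in any case $T\leq t+4r$. Hence $T^a\leq t^a(1+4r)^a\sim a\ln a$.

\emph{Lower bound.}
Fix $\eta\in{]0,1[}$, let $\bar g(t)=(1+\eta)t^a$, and define $t_1$ by $\bar g(t_1)=(1-\eta)a\ln a$.
For $t\leq t_1$, splitting the second integral below at $z=a^{\eta/2-1}$, we get
\begin{align*}
\int_0^tw(t-s)\mathrm{e}^{\bar g(s)}\dd s&=t^a\int_0^1az^{a-1}\exp\left(\bar g(t)(1-z)^a\right)\mathrm{d}z\\
&\leq t^a\left(a^{-\eta a/2}+\exp\left(a\ln a\cdot\mathrm{e}^{-a^{\eta/2}}\right)\right).
\end{align*}
For large $d$, this is at most $\bar g(t)$.
The Picard iterates for $g$, started from $0$, then stay below $\bar g$ on $[0,t_1]$, so $T\geq t_1$.
It remains to let $\eta\to0$.
\end{proof}

\section{Rejection sampling}\label{sec:rs}

From now on, we work under the assumptions of Theorem \ref{thm:general}, with $T$ large.
Note that $v(r)\leq C/T$ for $r\leq2T$.
Placing disjoint balls along a geodesic shows that for integer $r\geq0$,
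\begin{equation}\label{eq:geodesic}
v(r')\geq\left\lfloor\frac{r'}{2r+1}\right\rfloor v(r)\quad\text{whenever $v(r')<1$.}
\end{equation}

\subsection{Martingales}

Let $\cF_k=\sigma(Y_1,\ldots,Y_k)$, where the sources are arbitrary after step $\tau$.
For integers $0\leq k\leq m$, consider the vertices that the first $k$ fires have not reached by step $m$:
\[U_k(m)=G\setminus\bigcup_{i=1}^k\B(Y_i,m-i)\quad\text{and}\quad S_k(m)=\mu(U_k(m)).\]
Thus $u_k=S_k(k)$.
For $1\leq k\leq m$, the triangle inequality gives
\begin{equation}\label{eq:cone}
z\in U_{k-1}(m)\quad\Longrightarrow\quad\B(z,m-k)\subset U_{k-1}(k-1).
\end{equation}
Hence, $A_k(m):=S_{k-1}(m)-S_k(m)=\mu\left(\B(Y_k,m-k)\cap U_{k-1}(m)\right)$ satisfies
\begin{equation}\label{eq:drift}
0\leq A_k(m)\leq v(m-k),\quad\text{and}\quad\E[A_k(m)\mid\cF_{k-1}]=S_{k-1}(m)\frac{v(m-k)}{u_{k-1}}\quad\text{if $u_{k-1}>0$.}
\end{equation}
Let $\bar A_k(m)=A_k(m)-\E[A_k(m)\mid\cF_{k-1}]$ and $\bar m=\lfloor T\rfloor-\rho$.
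Set $q_m=\int_m^{m+1}q$ for $0\leq m\leq\bar m$, and $q_m=0$ otherwise.
Terms with $q_m=0$ are omitted from all sums.
We define
\[M(m)=\sum_{k=1}^mF(k,m)\bar A_k(m),\qquad Z_k=\sum_{m\geq k}q_mF(k,m)\bar A_k(m),\qquad\Xi=\sum_{k\geq1}Z_k.\]
For real $t$, put $M(t)=M(\lfloor t\rfloor)$ if $t<\bar m+1$, and $M(t)=0$ otherwise. Then $\Xi=\int_0^TqM$.
By \eqref{eq:H} and Lemma \ref{lem:blowup}(a),
\begin{equation}\label{eq:increment}
F(k,m)v(m-k)\leq\frac{C}{T-k}\quad\text{for $-T\leq k\leq m\leq\bar m$.}
\end{equation}
In particular, the $Z_k$ are martingale differences with $|Z_k|\leq C$, and they vanish for $k>T$.

\subsection{The end of the process}

\begin{lem}\label{lem:end}
For each $A\geq1$, the following holds with constants depending on $A$ and $D$, for $T$ large.
If $\rho^2\leq L\leq T$, and $\zeta$ is a finite stopping time with $u_\zeta\leq A\psi(L)$, then
\[\P(\tau>\zeta+CL+a)\leq\mathrm{e}^{-ca}\quad\text{for all $a\geq0$.}\]
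\end{lem}

\begin{proof}
We run one stage for each $r=L,L/2,L/4,\ldots$, as long as $r\geq4\rho$. Stage $r$ begins with $u\leq A\psi(r)$.
By \eqref{eq:H}, we have $v(r/2)\asymp v(r)\asymp w(r)$.
Fix a maximal family of disjoint balls of radius $r/2$, so that each vertex is within distance $r$ of one of the centres.
Call a ball of the family \emph{intact} if it has no burned vertex.
At the beginning of the stage, at most $Cr$ balls are intact.

Let $c_1$ be a small constant. Call \emph{trial} each step taken while more than $c_1r$ balls are intact.
Given the past, a trial places its source in an intact ball with probability at least $c_1rv(r/2)/(A\psi(r))\geq c$, and that ball is then no longer intact.
When the trials are over, wait for $\lceil3r/2\rceil$ steps.
Every vertex within distance $r$ of the centre of a ball that was not intact is now burned.
Hence $u\leq c_1rv(r)\leq A\psi(r/2)$, and the next stage can begin.

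Over all stages, there are $O(L)$ waiting steps and $O(L)$ successful trials.
By comparison with a binomial variable, the stages last at most $CL+a$ steps with probability at least $1-\mathrm{e}^{-ca}$.
At the end, $u\leq A\psi(4\rho)\leq C\rho v(2\rho)$ and $u<1$.
By \eqref{eq:geodesic}, any unburned ball has radius $O(\rho^2)$, so $O(\rho^2)$ further steps burn the graph.
\end{proof}

\subsection{Linearisation of the random burning number}

The following proposition is the core of the paper.

\begin{prop}\label{prop:main}
Let $1\leq\lambda\leq c\sqrt T$ and $\eps=\lambda/\sqrt T$.
With probability at least $1-CT^3\mathrm{e}^{-\lambda^2}$, the following holds.
\begin{enumerate}
\item[(i)] $|\Xi|\leq CT\eps$ and $|\tau-T+\Xi|\leq CT\eps^{1+\gamma}$.
\item[(ii)] $|S_k(m)-1/F(k,m)|\leq C\eps$ for $0\leq k\leq m\leq\bar m$, and $|u_k-1/f(k)|\leq C\eps$ for all $k$.
\item[(iii)] If $\beta\geq C\eps$, then for $t\leq(1-\beta)T$, the function $h(t)=1-f(\lfloor t\rfloor)u_{\lfloor t\rfloor}$ satisfies
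\[h(t)=M(t)+\int_0^tw(t-s)f(s)h(s)\dd s+O\left(\beta^{-2}(\eps^2+\rho/T)\right).\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $x_t=1-t/T$. Let $\Theta=C_0\eps T$, where $C_0$ is a large constant. We may assume that $\Theta\leq T/8$.

\medskip
\emph{Step 1: delayed processes.}
For each integer $\theta$ with $|\theta|\leq\Theta$, delay the process by $\theta$ steps. That is, set
\[S^\theta_k(m)=S_{k-\theta}(m-\theta)\quad\text{and}\quad\bar A^\theta_k(m)=\bar A_{k-\theta}(m-\theta)\quad\text{for $k>\theta$,}\]
and set $S_k^\theta=1$ and $\bar A_k^\theta=0$ for $k\leq\theta$.
Let
\[M^\theta_k(m)=\sum_{j\leq k}F(j,m)\bar A^\theta_j(m)\quad\text{and}\quad\Xi^\theta=\sum_mq_mM^\theta_m(m).\]
Then $\Xi^\theta=\sum_{i\geq1}Z_i^\theta$, where $Z_i^\theta=\sum_{m\geq i}q_{m+\theta}F(i+\theta,m+\theta)\bar A_i(m)$ are martingale differences bounded by $C$.

Let us compare $Z_i^\theta$ with $Z_i$ when $\delta:=T-i\geq4\Theta$.
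By \eqref{eq:increment}, the terms with $m<\Theta$ or $m>T-3\Theta$ contribute $O(\Theta/\delta)$ to each of them.
For the other terms, Lemma \ref{lem:linear} and \eqref{eq:diag} give
\[q_{m+\theta}-q_m=O\left(\frac{\Theta}{T-m}\right)\quad\text{and}\quad\frac{F(i+\theta,m+\theta)}{F(i,m)}=1+O\left(\frac{\Theta}{\delta}\right).\]
Hence $|Z_i^\theta-Z_i|\leq C(\Theta/\delta)\ln(\delta/\Theta)$.
Only $O(\Theta)$ other indices $i$ contribute, so $\sum_i\|Z_i^\theta-Z_i\|_\infty^2\leq C\Theta$.

By the Azuma--Hoeffding inequality, \eqref{eq:increment} and a union bound, outside an event of probability $CT^3\mathrm{e}^{-\lambda^2}$ we have
\begin{equation}\label{eq:good}
|\Xi|\leq\Theta-1,\qquad|\Xi^\theta-\Xi|\leq CT\eps^{3/2},\qquad|M_k^\theta(m)|\leq C\eps x_k^{-1/2},
\end{equation}
simultaneously for all $|\theta|\leq\Theta$ and $0\leq k\leq m\leq\bar m$.
Steps 2 and 3 are deterministic consequences of \eqref{eq:good}. In particular, we may let $\theta$ depend on the whole process.

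\medskip
\emph{Step 2: a perturbed linear equation.}
Let $(\theta,\nu)$ be either $(0,0)$ or $(\lfloor\Xi\rfloor,\gamma)$.
Let $K\geq2$ be a constant to be adjusted, and set $H(t)=K\eps x_t^{\nu-1}$.
The constants in Steps 2 and 3 do not depend on $K$.
Let $\ell_*$ be the largest integer below $T$ with $H(\ell_*)\leq1/K$. We have $\ell_*\geq T/2$ if $\eps$ is small enough in terms of $K$.
For $0\leq t\leq\ell_*$, since $\nu\leq1/4$, $\eps\geq T^{-1/2}$ and $\rho\leq T^{1/6}$, we have
\begin{equation}\label{eq:scales}
x_t\geq\eps^{4/3}\geq T^{-2/3}\quad\text{and}\quad\frac{\rho}{T-t}\leq\eps x_t^{-1/2}\leq H(t)\leq\frac12.
\end{equation}
Set $X_k(m)=1-F(k,m)S^\theta_k(m)$ and $h(t)=X_{\lfloor t\rfloor}(\lfloor t\rfloor)$.
We prove by induction on $\ell\in\{0,\ldots,\ell_*\}$ that
\begin{equation}\label{eq:boot}
|X_\ell(m)|\leq H(\ell)\quad\text{for all $\ell\leq m\leq\bar m$.}
\end{equation}
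Assume that this holds at all indices smaller than $\ell$.
We claim that for $0\leq k\leq\ell$ and $k\leq m\leq\bar m$,
\begin{equation}\label{eq:expansion}
X_k(m)=M_k^\theta(m)-\int_0^{\theta\wedge k}w(m-s)\dd s+\int_0^kw(m-s)f(s)h(s)\dd s+O\left(H(k)^2+\frac{\rho}{T-k}\right).
\end{equation}
If $0\leq k\leq\theta$, then $X_k(m)=1-F(k,m)=-\int_0^kw(m-s)\dd s+O(\eps^2)$ and $h=O(\eps)$ on $[0,k]$, so \eqref{eq:expansion} holds.
If $\theta<0$ and $k=0$, then $X_0(m)$ is the sum of the $A_i(m-\theta)$ over $1\leq i\leq|\theta|$.
During these steps, $S$ and $u$ are $1+O(\eps)$, so \eqref{eq:drift} and \eqref{eq:H} give
\[X_0(m)=M_0^\theta(m)+(1+O(\eps))\sum_{j=\theta+1}^0v(m-j)=M_0^\theta(m)+\int_\theta^0w(m-s)\dd s+O\left(\eps^2+\frac\rho T\right).\]
This is again \eqref{eq:expansion}.

Now let $\theta\vee0<j\leq k$, and put $\omega_j=\int_{j-1}^jw(m-s)f(s)\dd s=O(1/(T-j))$.
By \eqref{eq:drift},
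\[X_j(m)-X_{j-1}(m)=F(j,m)\bar A_j^\theta(m)+\mathrm{e}^{\omega_j}(1-X_{j-1}(m))\left(\frac{v(m-j)f(j-1)}{1-h(j-1)}-1+\mathrm{e}^{-\omega_j}\right).\]
By the induction hypothesis, the last term equals
\[\omega_jh(j-1)+O\left(e_j+\frac{H(j)^2}{T-j}+\frac1{(T-j)^2}\right),\quad\text{where}\quad e_j=|v(m-j)f(j-1)-\omega_j|.\]
By \eqref{eq:H} and the bound on $g'$,
\[e_j\leq\int_{j-1}^j(w(m-s+2\rho)-w(m-s-2\rho))f(s)\dd s+\frac{C}{(T-j)^2}.\]
Lemma \ref{lem:blowup}(b) then gives
\begin{equation}\label{eq:discrete}
\sum_{j=1}^ke_j\leq\frac{C\rho}{T-k}.
\end{equation}
Since $\sum_{j=1}^kH(j)^2/(T-j)\leq CH(k)^2$, summing over $j$ proves \eqref{eq:expansion}.

Take $m=k=\lfloor t\rfloor$ in \eqref{eq:expansion}, and replace $\lfloor t\rfloor$ by $t$ in the integrals. By Lemma \ref{lem:blowup}(b), this costs $O(1/(T-t))$.
Thus, for $t\in[0,\ell]$,
\begin{equation}\label{eq:perturbed}
h(t)=\varphi(t)+\int_0^tw(t-s)f(s)h(s)\dd s,\quad\text{with}\quad\varphi(t)=W(t)+O\left(H(t)^2+\frac{\rho}{T-t}\right),
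\end{equation}
where
\[W(t)=M^\theta_{\lfloor t\rfloor}(\lfloor t\rfloor)\mathbf{1}(t<\bar m+1)-\int_0^\theta w(t-s)\dd s\quad\text{for $t\in[0,T[$.}\]

\medskip
\emph{Step 3: closing the induction.}
By \eqref{eq:good}, we have $|W(t)|\leq C\eps x_t^{-1/2}$ on $[0,T[$.
By \eqref{eq:p}, \eqref{eq:plip} and $p(0)=1$,
\[\int_0^TqW=\Xi^\theta-\int_0^\theta p(s)\dd s=\Xi^\theta-\theta+O(T\eps^2).\]
This is $O(T\eps)$ in the case $(\theta,\nu)=(0,0)$, and $O(T\eps^{3/2})$ in the other case.
Fix $t\in[0,\ell]$ and write $x=x_t$. Since $x^\nu\geq\eps^{1/3}$, in both cases we have $\left|\int_0^TqW\right|\leq CT\eps x^\nu$.
Moreover,
\[\int_t^Tq|W|\leq CT\eps x^{1/2},\qquad\int_0^tH^2\leq CTxH(t)^2,\qquad\int_0^t\frac{\rho\dd s}{T-s}\leq\rho\ln T\leq T\eps x^\nu.\]
Therefore,
\[\left|g'(t)\int_0^tq\varphi\right|\leq C\left(\eps x^{\nu-1}+H(t)^2\right).\]
Next, \eqref{eq:scales} gives $|\varphi(s)|\leq C(\eps x_s^{-1/2}+H(s)^2)$. Since $0\leq\nu\leq\gamma\leq1/4$, we deduce that
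\begin{align*}
(T-t)^{\gamma-1}\int_0^t\frac{|\varphi(s)|}{(T-s)^\gamma}\dd s&\leq Cx^{\gamma-1}\int_x^1\left(\eps z^{-\gamma-1/2}+K^2\eps^2z^{2\nu-\gamma-2}\right)\mathrm{d}z\\
&\leq C\left(\eps x^{\nu-1}+H(t)^2\right).
\end{align*}
Solving \eqref{eq:perturbed} with the resolvent and using \eqref{eq:gap}, we obtain $|h(t)|\leq C(\eps x_t^{\nu-1}+H(t)^2)$ on $[0,\ell]$.
Insert this in \eqref{eq:expansion}, and recall that $w(m-s)f(s)\leq C/(T-s)$. We get
\[|X_\ell(m)|\leq C_*\left(\eps x_\ell^{\nu-1}+H(\ell)^2\right)\leq\frac{2C_*}{K}H(\ell),\]
where $C_*\geq1$ does not depend on $K$.
The choice $K=2C_*$ proves \eqref{eq:boot}.

\medskip
\emph{Step 4: conclusion.}
First, take $(\theta,\nu)=(0,0)$, for which $x_{\ell_*}\leq C\eps$.
Point (iii) is \eqref{eq:perturbed}.
Since $1/f(k)\leq Cx_k$, point (ii) follows from \eqref{eq:boot} when $k\leq\ell_*$.
When $k>\ell_*$, all the quantities in (ii) are at most $\max(u_{\ell_*},1/f(\ell_*))\leq C\eps$.

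Now take $(\theta,\nu)=(\lfloor\Xi\rfloor,\gamma)$.
The number $L=T-\ell_*$ is deterministic, and satisfies $\max(\rho^2,\lambda^2)\leq L\leq CT\eps^{1+\gamma}$.
By \eqref{eq:boot}, we have $1/2\leq f(\ell_*)u_{\ell_*-\theta}\leq3/2$.
Hence $\tau>\ell_*-\theta$, and the stopping time $\zeta=\min\{k:f(\ell_*)u_k\leq3/2\}$ is at most $\ell_*-\theta$.
Since $u_\zeta\leq C\psi(L)$, Lemma \ref{lem:end} shows that $\tau\leq\zeta+CL$ outside an event of probability $\mathrm{e}^{-L}\leq\mathrm{e}^{-\lambda^2}$.
Then $|\tau-T+\theta|\leq CL$, which proves (i).
\end{proof}

\section{Gaussian fluctuations}

In this section, we set $\lambda_0=4\sqrt{\ln T}$ and $\eps=\lambda_0/\sqrt T$.
The conclusions of Proposition \ref{prop:main} for $\lambda=\lambda_0$ hold on an event $\mathcal{E}$ of probability $1-O(T^{-13})$.

\subsection{The conditional variance}

For integers $j\leq m\wedge m'$, put $I_j(z,z')=\mu\left(\B(z,m-j)\cap\B(z',m'-j)\right)$, and define the deterministic quantity
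\[\mathcal{C}_k(m,m')=f(k)\iint I_k\exp\Big(\sum_{0<i<k}I_if(i)\Big)\dd\mu\dd\mu-f(k)^2v(m-k)v(m'-k).\]

\begin{lem}\label{lem:cov}
Let $T^{-c}\leq\beta\leq1/2$.
With probability $1-O(T^{-13})$, for all $1\leq k\leq m,m'\leq(1-\beta)T$,
\[F(k,m)F(k,m')\Cov(A_k(m),A_k(m')\mid\cF_{k-1})=\mathcal{C}_k(m,m')+O\left(\beta^{-C}\eps T^{-2}\right).\]
\end{lem}

\begin{proof}
We write $O^*$ for bounds whose implied constant is $C\beta^{-C}$.
In this range, $f$ and $F$ are $O^*(1)$, and on $\mathcal{E}$ we have $1/u_{j-1}=f(j)+O^*(\eps)$.
By double counting, the integral of $I_k$ in either variable equals $v(m-k)v(m'-k)=O(T^{-2})$.
Let $J_j=v(m-j)+v(m'-j)-I_j$, and for $0\leq j<k$, set
\[Q_j=\iint_{U_j(m)\times U_j(m')}I_k\exp\Big(-\sum_{j<i<k}J_if(i)\Big)\dd\mu\dd\mu.\]
By \eqref{eq:cone}, we have $\E[A_k(m)A_k(m')\mid\cF_{k-1}]=Q_{k-1}/u_{k-1}$.

Again by \eqref{eq:cone}, a pair in $U_{j-1}(m)\times U_{j-1}(m')$ remains in $U_j(m)\times U_j(m')$ with conditional probability $1-J_j/u_{j-1}$.
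On $\mathcal{E}$, this equals $\mathrm{e}^{-J_jf(j)}+O^*(\eps/T)$, so that
\[\E[Q_j-Q_{j-1}\mid\cF_{j-1}]=O^*(\eps T^{-3}).\]
The source $Y_j$ only removes pairs having a coordinate in $\B(Y_j,T)$. Hence $|Q_j-\E[Q_j\mid\cF_{j-1}]|\leq CT^{-3}$ always.
By the Azuma--Hoeffding inequality and a union bound, with probability $1-O(T^{-13})$ we have $Q_{k-1}=Q_0+O^*(\eps T^{-2})$ for all $k,m,m'$.

By \eqref{eq:discrete}, we have $\sum_{0<i<k}v(m-i)f(i)=\ln F(k,m)+O^*(\eps)$.
Substituting this in $Q_0$ gives the first term of $\mathcal{C}_k$.
The second term comes from \eqref{eq:drift} and Proposition \ref{prop:main}(ii).
\end{proof}

\begin{lem}\label{lem:var}
Let $V=\sum_k\E[Z_k^2\mid\cF_{k-1}]$.
Then $\E V\asymp T$ and $\Var V\leq CT^{2-c}$.
\end{lem}

\begin{proof}
We always have $V\leq CT$.
By \eqref{eq:increment}, the terms with $m>(1-\beta)T$ contribute at most $C\min(1,\beta T/(T-k))$ to $Z_k$.
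By Lemma \ref{lem:cov}, with probability $1-O(T^{-13})$, we thus have
\[V=\sum_{k\leq m,m'\leq(1-\beta)T}q_mq_{m'}\mathcal{C}_k(m,m')+O\left(T\beta\ln(1/\beta)+T\beta^{-C}\eps\right).\]
Taking for $\beta$ a small negative power of $T$ proves the bound on $\Var V$.

For the lower bound, use Lemma \ref{lem:linear} to fix $c_0\in{]0,1/4]}$ such that $q\geq3/4$ on $[0,c_0T]$, and let $k\in[c_0T/2,c_0T]$.
Set $\Delta_k=\sum_{m\geq k}q_mF(k,m)A_k(m)$, so that $Z_k=\Delta_k-\E[\Delta_k\mid\cF_{k-1}]$.
On $\mathcal{E}$, by \eqref{eq:drift}, \eqref{eq:H} and \eqref{eq:adjoint},
\[\E[\Delta_k\mid\cF_{k-1}]=(1+O(\eps))f(k)\sum_mq_mv(m-k)=q(k)+O(\eps)\geq\frac12.\]
We now show that sources close to the burned set have a smaller effect.
Let $r=\lfloor aT\rfloor$, where $a$ is a small constant.
If $Y_k\notin U_{k-1}(k+r)$, then $\B(Y_k,m-k-r)$ does not meet $U_{k-1}(m)$. In that case,
\[\Delta_k\leq C\sum_{m\leq\bar m}(v(m-k)-v(m-k-r))\leq Crv(T)\leq\frac14.\]
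On $\mathcal{E}$, this case has conditional probability
\[1-\frac{S_{k-1}(k+r)}{u_{k-1}}=1-\frac{F(k,k)}{F(k,k+r)}+O(\eps).\]
For $a$ small, \eqref{eq:H} and \eqref{eq:geodesic} give $w(k)\geq v(k/2)\geq2v(2r)\geq2w(r)$. Since $f\geq1$, we get
\[\ln\frac{F(k,k+r)}{F(k,k)}\geq\int_0^k(w(s+r)-w(s))\dd s\geq r(w(k)-w(r))\geq c.\]
Thus $\E[Z_k^2\mid\cF_{k-1}]\geq c$ on $\mathcal{E}$, and summing over $k$ gives $\E V\geq cT$.
\end{proof}

\subsection{Vertex-transitive graphs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Point (iii) is Proposition \ref{prop:main}(ii); it is trivial for $\lambda>c\sqrt T$.

On $\mathcal{E}$, we have
\begin{equation}\label{eq:approx}
|\tau-T+\Xi|\leq CT^{1/2-\gamma/3}.
\end{equation}
Together with the Azuma--Hoeffding inequality for $\Xi$, this proves (i) for $a\leq C\lambda_0\sqrt T$.
For $C\lambda_0\sqrt T\leq a\leq cT$, apply Proposition \ref{prop:main}(i) with $\lambda$ a small multiple of $a/\sqrt T$.
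The range $cT\leq a\leq CT$ follows by monotonicity, and the range $a\geq CT$ follows from Lemma \ref{lem:end} with $\zeta=0$ and $L=T$.

By (i) and the Azuma--Hoeffding inequality, $\tau-T$ and $\Xi$ have fourth moments $O(T^2)$, so \eqref{eq:approx} also holds in $L^2$.
Let $s^2=\E\Xi^2=\E V\asymp T$.
Since $\E\Xi=0$, both $\E\tau-T$ and $\sqrt{\Var\tau}-s$ are $O(T^{1/2-\gamma/3})$.
The theorem of Heyde and Brown \cite{hb} states that for martingale differences with finite fourth moments,
\[\sup_{a\in\R}|\P(-\Xi\leq as)-\Phi(a)|\leq C\left(s^{-4}\Big(\sum_k\E Z_k^4+\Var V\Big)\right)^{1/5}.\]
By Lemma \ref{lem:var}, the right-hand side is $O(T^{-c})$. Point (ii) now follows from \eqref{eq:approx}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diam}]
Here, constants depend on $\delta$.
We use \cite[Corollary 1.4]{tt}, which states the following.
Suppose that a connected locally finite vertex-transitive graph satisfies $\#\B(z,\rho)\leq\rho^a\#\B(z,1)$ for some integer $\rho\geq\rho_0(a)$.
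Then $\#\B(z,j\rho)\asymp_a\chi(j)\#\B(z,\rho)$ for all integers $j\geq1$, where $\chi$ is a continuous non-decreasing piecewise monomial function with $O_a(1)$ pieces, each of degree $O_a(1)$.

This applies with $\rho=\lceil(\diam G)^{1/20}\rceil$ and $a=20/\delta$, and gives $v(3r)\leq Cv(r)$ for all $r\geq\rho$.
Let $w$ vanish on $\R_-$, agree with $v$ at the integers $j\geq\rho$, and interpolate linearly in between.
Then $w$ is a $D$-kernel for some $D=D(\delta)$, and \eqref{eq:H} holds.
Packing balls along a longest geodesic gives $v(r)\leq(2r+1)/\diam G$ for integer $r\geq0$.
By Lemma \ref{lem:blowup}(a), we deduce that $c/T\leq w(T)\leq C(T+\rho)/\diam G$.
Hence $T\geq c\sqrt{\diam G}$, and $\rho\leq T^{1/6}$ eventually.
Theorem \ref{thm:general}(ii) concludes the proof.
\end{proof}

\subsection{The discrete Euclidean torus}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Take $w=n^{-d}w_d$, for which $T=T_dN$, $f(t)=f_d(t/N)$ and $q(t)=q_d(t/N)$.
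Surrounding lattice points by unit cubes shows that \eqref{eq:H} holds with $\rho=d$ for large $n$.
We first prove that $\sqrt NM(\cdot\,N)$ converges in distribution to $\mathcal{M}$ on $[0,(1-\beta)T_d]$, for each fixed $\beta\in{]0,1/2]}$.
In the next two paragraphs, constants may depend on $\beta$.

\medskip
\emph{Finite-dimensional distributions.}
We have $N^d/n^d=1/N$. By convergence of Riemann sums, for $s<t\wedge t'$, the bounded quantity $N^2\mathcal{C}_{\lfloor sN\rfloor}(\lfloor tN\rfloor,\lfloor t'N\rfloor)$ converges to
\[f_d(s)\int_{\R^d}\mathcal{I}_s(z)\,\mathrm{e}^{\int_0^s\mathcal{I}_r(z)f_d(r)\dd r}\dd z-f_d(s)^2w_d(t-s)w_d(t'-s).\]
The integral of this expression over $s\in[0,t\wedge t']$ is $\mathcal{K}(t,t')$.
By Lemma \ref{lem:cov}, the predictable covariation of the martingales defining $\sqrt NM(tN)$ and $\sqrt NM(t'N)$ thus converges in probability to $\mathcal{K}(t,t')$.
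Their increments are $O(N^{-1/2})$, so the martingale central limit theorem \cite[Corollary 3.1]{hh} and the Cram\'er--Wold device apply.

\medskip
\emph{Tightness.}
Multiply the $k$-th term of each $M(m)$ by the predictable factor $\mathbf{1}(u_{k-1}\geq c)$.
For $c$ small, this changes nothing on $\mathcal{E}$.
Let $m<m'\leq(1-\beta)T$ and $\eta=(m'-m)/N$.
For $k\leq m$, we have $|F(k,m')-F(k,m)|\leq C\eta$, and \eqref{eq:cone} gives
\[\E\left[|A_k(m')-A_k(m)|\,\middle|\,\cF_{k-1}\right]\leq v(m'-k)-v(m-k)+v(m-k)\frac{S_{k-1}(m)-S_{k-1}(m')}{u_{k-1}}.\]
Moreover,
\[S_{k-1}(m)-S_{k-1}(m')\leq\sum_{i=1}^m(v(m'-i)-v(m-i))\leq(m'-m)v(m')\leq C\eta.\]
Each of the $\eta N$ indices $k\in{]m,m']}$ contributes $O(1/N)$ to $M(m')$.
Altogether, the martingale defining $M(m')-M(m)$ has increments $O(1/N)$, whose conditional first absolute moments sum to $O(\eta)$.
Its predictable variation is therefore $O(\eta/N)$.
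By Burkholder's inequality \cite[Theorem 2.11]{hh},
\[N^2\,\E|M(m')-M(m)|^4\leq C(\eta^2+N^{-2})\leq C\eta^2.\]
Kolmogorov's criterion, applied to the linear interpolation, yields tightness with continuous limits.

\medskip
\emph{Conclusion.}
By \eqref{eq:increment}, we have $N\,\E[M(tN)^2]\leq C/(T_d-t)$ on $[0,T_d[$. By Fatou's lemma, the same bound holds for $\mathcal{K}(t,t)$.
Hence, in $\Xi/\sqrt N=\int_0^{T_d}q_d(t)\sqrt NM(tN)\dd t$, the range $t>(1-\beta)T_d$ contributes $O(\sqrt\beta)$ in $L^2$, and likewise in $\int_0^{T_d}q_d\mathcal{M}$.
The joint convergence now follows from \eqref{eq:approx}, from Proposition \ref{prop:main}(iii), and from the continuity of the resolvent on compact intervals.
The variable $\int q_d\mathcal{M}$ is centred Gaussian with variance $\sigma_d^2$.
Moments converge by Theorem \ref{thm:general}(i), and $\sigma_d>0$ by Theorem \ref{thm:general}(ii).

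\medskip
\emph{The case $d=1$.}
Here $y(t)=\tan t$, $f_1=1+y^2$ and $T_1=\pi/2$.
The function $p(t)=1-(\pi/2-t)y(t)$ satisfies $p''=2f_1p$ and $p(0)=1$, and $p$ and $p'$ vanish at $\pi/2$, with $p(t)\sim(\pi/2-t)^2/3$.
By the uniqueness in Lemma \ref{lem:linear}, we have $q_1=f_1p=p''/2$.

For $t\leq t'$ and $s\leq t$, we have $\mathcal{I}_s(z)=2(t_z-s)_+$, where $t_z=\min(t,(t+t'-|z|)/2)$.
By \eqref{eq:volterra}, the exponential in \eqref{eq:cov} equals $f_1(t_z\vee0)$, so the first term of \eqref{eq:cov} is
\[2(t'-t)y(t)^2+4(y(t)-t).\]
By \eqref{eq:adjoint}, the second term of \eqref{eq:cov} contributes $-\int q_1^2$ to $\sigma_1^2$.
We integrate over $t'$, using $\int_t^{T_1}2(t'-t)q_1(t')\dd t'=p(t)$ and $\int_t^{T_1}q_1=-p'(t)/2$, and then integrate by parts:
\[\sigma_1^2=\int_0^{\pi/2}\left(2q_1py^2-2p'p''(y-t)-q_1^2\right)\mathrm{d}t=\int_0^{\pi/2}\left(y^2p'^2+f_1(y^2-1)p^2\right)\mathrm{d}t.\]
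Since $yp'=f_1p-1$, the last integrand equals $\left(\frac25y^3p^2-\frac35yp\right)'+\frac25-\frac45p$.
The boundary terms vanish, and $\int_0^{\pi/2}p=\frac\pi2(1-\ln2)$ because $\int_0^{\pi/2}s\cot s\dd s=\frac\pi2\ln2$.
Therefore $\sigma_1^2=\frac\pi5(2\ln2-1)$.
\end{proof}

\end{document}
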